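\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F_t}
\newcommand{\T}{\mathcal T}
\newcommand{\TK}{\mathcal{TK}}
\newcommand{\M}{\mathcal M}
\newcommand{\BUC}{\operatorname{BUC}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{A short proof of the Fredholm criterion\\ for the Toeplitz algebra on Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An operator in the Toeplitz algebra over $F_t^p$, $1\le p\le\infty$, or over $f_t^\infty$ is Fredholm exactly when all its limit operators are invertible. We prove this theorem of Fulsche from one commutator estimate and one finite cover of the boundary, without first bounding the inverses and without constructing a regularizer. We add short proofs of the Correspondence Theorem and of the description of the algebra of limit operators, and show that the former requires an extra hypothesis on $F_t^\infty$.

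\medskip
\textbf{AMS subject classification:} Primary: 47A53; Secondary: 47B35, 47L80, 30H20

\medskip
\textbf{Keywords:} Toeplitz algebra, Fock spaces, limit operators, Fredholm operators
\end{abstract}

\section{Introduction}
Limit operators describe how an operator on a Fock space behaves near infinity. Let $\F$ be one of the spaces $F_t^p$, $1\le p\le\infty$, or $f_t^\infty$, and let $\T(\F)$ be the Banach algebra generated by the Toeplitz operators with bounded symbols. Translating $A\in\T(\F)$ to a point $x$ of a suitable boundary $\partial\C^n$ gives the limit operator $A_x$; see Section~2 for the definitions. Our subject is the following result, due to Fulsche and Hagger for $1<p<\infty$ and to Fulsche in general.

\begin{thm*}[{\cite{FH19}, \cite[Theorem 6.15]{F}}]
An operator $A\in\T(\F)$ is Fredholm if and only if $A_x$ is invertible for all $x\in\partial\C^n$.
\end{thm*}

The obstacle in proving sufficiency is that the hypothesis contains no bound on $\|A_x^{-1}\|$. The established proofs therefore have two stages. First, a uniform bound is obtained by the method of Lindner and Seidel \cite{LS}, which localizes lower norms and recentres the operator repeatedly at decreasing scales. Then the inverses are assembled into a regularizer. In \cite{FH19} this is done with a partition of unity; see also \cite{HS,SW}. In \cite{F}, where the uniform bound and an essential norm estimate are taken over from \cite{FH19}, it is done with a reconstruction theorem based on correspondence theory. The recent extension to abelian phase spaces \cite{FH25}, for $1<p<\infty$, also passes through band-dominated operators and norm localization.

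Our proof, in Section~3, needs neither stage. We let the scale depend on the boundary point. Choose radii $r_j$ so large that cutting off at scale $r_j$ commutes with $A$ up to an error $4^{-j}$. Let $U_j$ be the set of points near which $A$ has lower bound greater than $2^{-j}$ at this scale. The part of a function $f$ lying over $U_j$ then has norm at most $2^j\|Af\|+2^{-j}\|f\|$. Finitely many $U_j$ cover the boundary, and the errors $2^{-j}$ are summable. This gives an a priori estimate for $A$, and the same estimate for $A^*$ finishes the proof. All exponents are treated at once.

To our knowledge this covering argument is new. The tools around it are not. Commutators with slowly varying cut-offs are classical \cite{RRS}. Averaging over all translates of a cut-off appears in the second proof of \cite[Proposition 6]{LS}, where it is credited to Chandler-Wilde, Chonchaiya and Lindner. The extension $\widehat A$ used below is the one from \cite{FH19,HS}. Seidel \cite[Theorem 5.7]{S} passes from lower bounds for limit operators to the semi-Fredholm property on $\ell^p(\mathbb Z)$, using the result of \cite{LS}.

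Section~4 is not needed for the Fredholm criterion. It reproves the other two central results of \cite{F}, the Correspondence Theorem and the description of the algebra of limit operators. Section~5 shows that the first of these holds on $F_t^\infty$ only under an additional hypothesis. Theorem numbers from \cite{F} refer to its arXiv version.

\section{Preliminaries}
Fix $t>0$ and put $c=(\pi t)^{-n}$. We absorb the Gaussian weight into the functions, which changes no operator norm. Thus $F_t^p$ consists of those $f\in L^p(\C^n,du)$ for which $fe^{|\cdot|^2/2t}$ is entire, with the $L^p$ norm, and $f_t^\infty=F_t^\infty\cap C_0(\C^n)$. Set
\begin{align*}
\langle f,g\rangle&=c\int f\overline g\,du, & k_z(u)&=e^{(2u\cdot\overline z-|u|^2-|z|^2)/2t},\\
Pf(u)&=\langle f,k_u\rangle=c\int f(v)k_v(u)\,dv, & W_zf(u)&=e^{i\im(u\cdot\overline z)/t}f(u-z).
\end{align*}
We use the following textbook facts \cite{JPR,Zhu}. We have $|k_z(u)|=e^{-|u-z|^2/2t}$, and $P$ is a bounded projection of $L^p$ onto $F_t^p$. The isometries $W_z$ commute with $P$ and satisfy $W_zk_0=k_z$ and $W_zW_w=e^{-i\im(z\cdot\overline w)/t}W_{z+w}$. The $k_z$ span a dense subspace of every $\F\ne F_t^\infty$. Under the pairing above, and with equivalent norms,
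\[
(F_t^p)'=F_t^q\quad(1\le p<\infty,\ \tfrac1p+\tfrac1q=1),\qquad (f_t^\infty)'=F_t^1.
\]
For $a\in L^\infty$, the Toeplitz operator is $T_af=P(af)$. We write $\alpha_z(a)=a(\cdot-z)$ and $\alpha_z(A)=W_zAW_{-z}$, so that $\alpha_z(T_a)=T_{\alpha_z(a)}$. The closed ball with centre $z$ and radius $r$ is $D(z,r)$, and $\chi_E$ denotes both an indicator function and multiplication by it.

\emph{From now on, $X$ is any of the Fock spaces except $F_t^\infty$.} Let $p$ be its exponent and let $Y$ be the closure in $L^p$ of the compactly supported functions. So $Y=L^p$ unless $X=f_t^\infty$, and in every case $P$ projects $Y$ onto $X$.

\begin{lem}\label{lem:compact}
If $K\subset\C^n$ is compact, then $\chi_K:X\to Y$ and $P\chi_K:Y\to X$ are compact operators.
\end{lem}
\begin{proof}
The first claim is Montel's theorem. For the second, write $P\chi_Kf=c\int_Kf(v)k_v\,dv$. Since $\int_K|f|\lesssim\|f\|$, the image of the unit ball lies in a multiple of the closed absolutely convex hull of the compact set $\{k_v:v\in K\}\subset X$.
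\end{proof}

Let $\M$ be the maximal ideal space of $\BUC$, the algebra of bounded uniformly continuous functions on $\C^n$. It is a compact space containing $\C^n$ as a dense open subset, and $C(\M)=\BUC$. Put $\partial\C^n=\M\setminus\C^n$. We recall the construction of limit operators, cf.\ \cite{BI,F,FH19}.

\begin{lem}\label{lem:limit}
For $A\in\T(X)$, the map $z\mapsto\alpha_z(A)$ extends to a strongly continuous map $\M\ni x\mapsto A_x\in\T(X)$. Each map $A\mapsto A_x$ is a contractive homomorphism. For compact $K\subset\C^n$, the map $x\mapsto A_xP\chi_K$ is norm continuous.
\end{lem}
\begin{proof}
Let $a\in L^\infty$. For each $h\in L^1$, the function $z\mapsto\int\alpha_z(a)h$ belongs to $\BUC$. Hence $z\mapsto\alpha_z(a)$ extends to a bounded weak$^*$ continuous map $x\mapsto a_x$ on $\M$. If $f\in Y$ has compact support, then $P(a_xf)(u)$ is continuous in $x$ for each $u$, and the functions $P(a_xf)$ stay in a compact subset of $X$ by Lemma~\ref{lem:compact}. So $x\mapsto P(a_xf)$ is norm continuous. By density this holds for all $f\in Y$, which gives the extension $(T_a)_x=T_{a_x}$.

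The extension passes to sums and products, and it satisfies $\|A_x\|\le\|A\|$ because $\C^n$ is dense in $\M$. It therefore passes to norm limits too. The last claim follows from the compactness of $P\chi_K$.
\end{proof}

Since $T_a^*=T_{\overline a}$ and $\|A^*\|\simeq\|A\|$, taking adjoints is a bicontinuous bijection of $\T(X)$ onto $\T(X')$. Moreover,
\begin{equation}\label{eq:dual}
(A^*)_x=(A_x)^*.
\end{equation}
For $X'\ne F_t^\infty$ this follows from $\alpha_z(A^*)=\alpha_z(A)^*$ by continuity. For $X'=F_t^\infty$ it is the definition of the left-hand side, and agrees with the definition in \cite{F}.

\section{The Fredholm criterion}
We now prove the main theorem.

\begin{thm}\label{thm:main}
Let $\F$ be any of the Fock spaces and $A\in\T(\F)$. Then $A$ is Fredholm if and only if $A_x$ is invertible for all $x\in\partial\C^n$.
\end{thm}

It will follow by duality from a one-sided version.

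\begin{thm}\label{thm:semi}
For $A\in\T(X)$ the following are equivalent:
\begin{enumerate}[(1)]
\item $A$ has closed range and finite-dimensional kernel;
\item $A_x$ is bounded below for each $x\in\partial\C^n$;
\item there are a compact set $K\subset\C^n$ and a constant $C$ such that
\[
\|f\|\le C\big(\|Af\|+\|\chi_Kf\|\big),\qquad f\in X.
\]
\end{enumerate}
\end{thm}

To be able to cut functions off, we extend $A\in\T(X)$ to $Y=X\oplus\ker P$ by
\[
\widehat A=AP+I-P=A\oplus I.
\]
Fix a continuous function $\varphi$ supported in $D(0,1)$ with $\|\varphi\|_p=1$, and let $\varphi_r(u)=r^{-2n/p}\varphi(u/r)$. Define
\[
J_r:Y\to L^p(\C^n;Y),\qquad (J_rf)(z)=\varphi_r(\cdot-z)f.
\]
The norm of $J_rf$ is the $L^p$ norm of $\varphi_r(u-z)f(u)$ in both variables, so $J_r$ is an isometry. An operator $B\in\mathcal L(Y)$ acts on $L^p(\C^n;Y)$ pointwise in $z$, with the same norm. Put
\[
\delta_r(B)=\|BJ_r-J_rB\|.
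\]

\begin{lem}\label{lem:comm}
If $A\in\T(X)$, then $\delta_r(\widehat A)\to0$ and $\delta_r(AP)\to0$ as $r\to\infty$.
\end{lem}
\begin{proof}
The seminorms $\delta_r$ satisfy $\delta_r(B)\le2\|B\|$ and $\delta_r(BB')\le\|B\|\delta_r(B')+\delta_r(B)\|B'\|$. Hence the operators with $\delta_r(B)\to0$ form a closed algebra. It contains all bounded multiplication operators, for which $\delta_r=0$, so it suffices to show that it contains $P$. We have
\[
\big|(PJ_rf-J_rPf)(z)(u)\big|\le c\int e^{-|h|^2/2t}\,|\varphi_r(u+h-z)-\varphi_r(u-z)|\,|f(u+h)|\,dh.
\]
Taking the $L^p$ norm in $(z,u)$ and using Minkowski's inequality gives
\[
\delta_r(P)\le c\int e^{-|h|^2/2t}\,\|\varphi(\cdot+h/r)-\varphi\|_p\,dh,
\]
which tends to $0$ by dominated convergence.
\end{proof}

\begin{lem}\label{lem:local}
Let $B\in\mathcal L(Y)$, let $E\subset\C^n$ be open and let $\kappa,r>0$. Suppose that $\|Bg\|\ge\kappa\|g\|$ whenever $g\in Y$ is supported in a ball $D(w,2r)$ with $w\in E$. Then
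\[
\kappa\|\chi_Ef\|\le\|Bf\|+\delta_r(B)\|f\|,\qquad f\in Y.
\]
\end{lem}
\begin{proof}
For every $z\in\C^n$ we have
\[
\kappa\|(J_r\chi_Ef)(z)\|\le\|B(J_rf)(z)\|.
\]
Indeed, if $D(z,r)$ misses $E$, the left-hand side vanishes. If $D(z,r)$ contains some $w\in E$, then $(J_rf)(z)$ is supported in $D(w,2r)$ and the hypothesis applies. Take the $L^p$ norm in $z$. As $J_r$ is an isometry, we obtain $\kappa\|\chi_Ef\|\le\|BJ_rf\|\le\|Bf\|+\delta_r(B)\|f\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semi}]
(2)$\Rightarrow$(3). For $x\in\M$ and $r>0$ let
\[
\nu_r(x)=\inf\big\{\|\widehat{A_x}\,g\|:\ g\in Y,\ \|g\|=1,\ \operatorname{supp}g\subset D(0,r)\big\}.
\]
By Lemma~\ref{lem:limit}, $x\mapsto\widehat{A_x}\chi_{D(0,r)}$ is norm continuous, so $\nu_r$ is continuous on $\M$. By Lemma~\ref{lem:comm} we can choose $r_j$ with $\delta_{r_j}(\widehat A)\le4^{-j}$. Consider the open sets
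\[
U_j=\{x\in\M:\ \nu_{2r_j}(x)>2^{-j}\},\qquad j\ge2.
\]
If $x\in\partial\C^n$, then $\widehat{A_x}=A_x\oplus I$ is bounded below, so $x\in U_j$ for all large $j$. By compactness, finitely many sets $U_2,\dots,U_N$ cover $\partial\C^n$. Put $E_j=\{w\in\C^n:-w\in U_j\}$. Then $K=\C^n\setminus(E_2\cup\dots\cup E_N)$ is compact.

If $w\in E_j$ and $g$ is supported in $D(w,2r_j)$, then $W_{-w}g$ is supported in $D(0,2r_j)$, whence
\[
\|\widehat Ag\|=\|\widehat{A_{-w}}\,W_{-w}g\|\ge2^{-j}\|g\|.
\]
Lemma~\ref{lem:local} now gives $\|\chi_{E_j}f\|\le2^j\|Af\|+2^{-j}\|f\|$ for $f\in X$. Therefore
\[
\|f\|\le\|\chi_Kf\|+\sum_{j=2}^N\|\chi_{E_j}f\|\le\|\chi_Kf\|+2^{N+1}\|Af\|+\tfrac12\|f\|,
\]
which proves (3).

(3)$\Rightarrow$(1). By (3) and Lemma~\ref{lem:compact}, every bounded sequence $(f_m)$ for which $(Af_m)$ converges has a convergent subsequence. This is the standard criterion for closed range and finite-dimensional kernel \cite[Proposition 19.1.3]{H}.

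(1)$\Rightarrow$(2). Let $D=D(0,1)$. Write $f=f_0+f_1$, with $f_0\in\ker A$ and $f_1$ in a fixed closed complement of $\ker A$. Then $\|f_1\|\lesssim\|Af\|$. By the identity theorem, $\|\chi_D\,\cdot\,\|$ is a norm on the finite-dimensional space $\ker A$, so $\|f_0\|\lesssim\|\chi_Df_0\|\le\|\chi_Df\|+\|f_1\|$. Thus (3) holds with $K=D$. Applied to $W_{-z}f$, it reads
\[
\|f\|\le C\big(\|\alpha_z(A)f\|+\|\chi_DW_{-z}f\|\big).
\]
As $z\to x\in\partial\C^n$ we have $|z|\to\infty$, so the last term tends to $0$ and $\|f\|\le C\|A_xf\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $\F$ is $f_t^\infty$ or $F_t^p$ with $1<p<\infty$. Then Theorem~\ref{thm:semi} applies to both $A$ and $A^*$. The operator $A$ is Fredholm if and only if $A$ and $A^*$ both have closed range and finite-dimensional kernel. By Theorem~\ref{thm:semi} and \eqref{eq:dual}, this holds if and only if all $A_x$ and all $(A_x)^*$, $x\in\partial\C^n$, are bounded below, that is, if and only if all these $A_x$ are invertible.

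If $\F$ is $F_t^1$ or $F_t^\infty$, then $A$ is $B^*$ or $B^{**}$ for some $B\in\T(f_t^\infty)$. Both the Fredholm property and invertibility are unchanged by passing to adjoints, so \eqref{eq:dual} completes the proof.
\end{proof}

\section{Correspondence and the algebra of limit operators}
Let $\mathcal C_1(\F)$ be the Banach algebra of operators $A$ for which $z\mapsto\alpha_z(A)$ is norm continuous, and let $\widetilde A(z)=\langle Ak_z,k_z\rangle$ be the Berezin transform. For a subspace $\mathcal D_0\subset\BUC$, let $\T_{lin}(\mathcal D_0)$ be the norm closure of $\{T_a:a\in\mathcal D_0\}$. The following result goes back to Werner \cite{W} for $p=2$ and to Fulsche \cite{F20,F} otherwise.

\begin{thm}\label{thm:corr}
Let $\mathcal D_0\subset\BUC$ be a closed $\alpha$-invariant subspace and let $A\in\mathcal C_1(\F)$. If $\F=F_t^\infty$, assume that $A$ is weak$^*$ continuous. Then $A\in\T_{lin}(\mathcal D_0)$ if and only if $\widetilde A\in\mathcal D_0$.
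\end{thm}

Translations extend to homeomorphisms $x\mapsto x+z$ of $\M$. Following \cite{F}, let $\mathfrak{lim}\T(\F)$ be the set of bounded maps $\gamma:\partial\C^n\to\T(\F)$ such that $\langle\gamma(x)k_0,k_0\rangle$ is continuous in $x$, $\alpha_z(\gamma(x))=\gamma(x+z)$, and $\sup_x\|\alpha_z(\gamma(x))-\gamma(x)\|\to0$ as $z\to0$. It is a Banach space under the supremum norm. Write $\TK$ for the ideal of compact operators in $\T(\F)$.

\begin{thm}[{\cite[Theorems 6.11 and 6.13]{F}}]\label{thm:iso}
For every $\F$, the map $\Phi(A)=(A_x)_{x\in\partial\C^n}$ induces an isomorphism of Banach algebras $\T(\F)/\TK\cong\mathfrak{lim}\T(\F)$.
\end{thm}

We derive both from the dual form of Wiener's approximation theorem for the Gaussian $g_t(z)=ce^{-|z|^2/t}$. Given a strongly continuous isometric action $\alpha$ of $\C^n$ on a Banach space $Z$, put $g_t*v=\int g_t(z)\alpha_z(v)\,dz$ for $v\in Z$.

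\begin{lem}\label{lem:wiener}
If $V\subset Z$ is a closed invariant subspace and $g_t*v\in V$, then $v\in V$.
\end{lem}
\begin{proof}
Let $\lambda\in Z'$ vanish on $V$. The bounded continuous function $\psi(z)=\lambda(\alpha_z(v))$ satisfies $g_t*\psi=0$. The Fourier transform of $g_t$ is smooth and has no zeros, so $\psi=0$. Thus $\lambda(v)=0$, and the Hahn--Banach theorem gives $v\in V$.
\end{proof}

The next two facts are known \cite{F20,F}.

\begin{lem}\label{lem:heat}
We have $\T(X)\subset\mathcal C_1(X)$, and $g_t*A=T_{\widetilde A}$ for $A\in\mathcal C_1(X)$.
\end{lem}
\begin{proof}
Conjugating the formula $T_af=c\int a(w)\langle f,k_w\rangle k_w\,dw$ by $W_z$ gives
\[
\alpha_z(T_a)f=c\int a(w)\langle f,W_wk_z\rangle W_wk_z\,dw.
\]
By two applications of Young's inequality, the operator $f\mapsto\int a(w)\langle f,W_wh_1\rangle W_wh_2\,dw$ has norm at most $c\|a\|_\infty\|h_1\|_1\|h_2\|_1$ on $L^p$. Hence $\|\alpha_z(T_a)-T_a\|\lesssim\|k_z-k_0\|_1\to0$ as $z\to0$, which proves the inclusion.

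Since $\widetilde{T_a}=g_t*a$ and $\widetilde{\alpha_z(A)}=\alpha_z(\widetilde A)$, both $g_t*A$ and $T_{\widetilde A}$ have Berezin transform $g_t*\widetilde A$. This transform is injective on $\mathcal L(X)$: it determines $\langle Ak_w,k_z\rangle$ by analytic continuation, and the $k_w$ span a dense subspace.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corr}]
Let $\F=X$. For $a\in\mathcal D_0$ we have $\widetilde{T_a}=g_t*a\in\mathcal D_0$, which gives necessity. If $\widetilde A\in\mathcal D_0$, then $g_t*A=T_{\widetilde A}\in\T_{lin}(\mathcal D_0)$, and Lemma~\ref{lem:wiener} with $Z=\mathcal C_1(X)$ gives $A\in\T_{lin}(\mathcal D_0)$. On $F_t^\infty$, write $A=B^*$ and apply the result to $B\in\mathcal C_1(F_t^1)$ and $\{\overline a:a\in\mathcal D_0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Taking adjoints matches up the spaces on both sides, so we may assume that $\F=X$ is $f_t^\infty$ or reflexive. By Lemmas~\ref{lem:limit} and~\ref{lem:heat}, $\Phi$ is a contractive homomorphism with values in $\mathfrak{lim}\T(X)$. It vanishes on $\TK$, because $W_zf\to0$ weakly as $|z|\to\infty$.

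Next we show that $\|A+\TK\|\le\|P\|\,\|\Phi(A)\|$. Fix $\kappa>\|P\|\,\|\Phi(A)\|$ and $r>0$. The closed set $\{x\in\M:\|A_xP\chi_{D(0,r)}\|\ge\kappa\}$ misses $\partial\C^n$, so it lies in a ball $D(0,R)$. Thus $\|APg\|\le\kappa\|g\|$ if $g$ is supported in $D(z,r)$ and $|z|>R$. Let $\chi=\chi_{D(0,R+r)}$, $f\in X$ and $h=(1-\chi)f$. Since $(J_rh)(z)=0$ for $|z|\le R$,
\[
\|(A-AT_\chi)f\|=\|J_rAPh\|\le\|APJ_rh\|+\delta_r(AP)\|h\|\le\big(\kappa+\delta_r(AP)\big)\|f\|.
\]
As $AT_\chi\in\TK$, the claim follows from Lemma~\ref{lem:comm}. So $\Phi$ has kernel $\TK$ and closed range $V$.

The pointwise action of $\alpha$ on $\mathfrak{lim}\T(X)$ is isometric and strongly continuous, and it preserves $V$. Let $\gamma\in\mathfrak{lim}\T(X)$. As in \cite{F}, use Tietze's theorem to extend $b(x)=\langle\gamma(x)k_0,k_0\rangle$ to a function $b\in C(\M)=\BUC$. Put $a(w)=b(-w)$. As $z\to x\in\partial\C^n$,
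\[
\alpha_z(a)(w)=b(z-w)\longrightarrow b(x-w)=\langle\alpha_{-w}(\gamma(x))k_0,k_0\rangle=\widetilde{\gamma(x)}(w),
\]
locally uniformly in $w$ by equicontinuity. Hence $(T_a)_x=T_{\widetilde{\gamma(x)}}=g_t*\gamma(x)$ by Lemma~\ref{lem:heat}. This says that $g_t*\gamma=\Phi(T_a)\in V$, so $\gamma\in V$ by Lemma~\ref{lem:wiener}. Thus $\Phi$ is onto, and in particular $\mathfrak{lim}\T(X)$ is an algebra.
\end{proof}

\section{Discussion}
The uniform bound on $\|A_x^{-1}\|$, which the earlier proofs need as an intermediate step, is here a by-product: the constant $C$ at the end of the proof of Theorem~\ref{thm:semi} does not depend on $x$.

Theorem~3.1 of \cite{F} is stated on $F_t^\infty$ without the weak$^*$ continuity assumed in Theorem~\ref{thm:corr}. That assumption cannot be dropped.

\begin{ex}
By Dirichlet's simultaneous approximation theorem, there is a net of real numbers $s_\iota\to\infty$ with $e^{i\theta s_\iota}\to1$ for every $\theta\in\mathbb R$. Let $e_1=(1,0,\dots,0)$. After passing to a subnet, the weak$^*$ limit $Sf=\lim_\iota W_{s_\iota e_1}f$ exists for all $f\in F_t^\infty$ and defines a contraction. Each $W_z$ is weak$^*$ continuous and
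\[
W_zW_{se_1}=e^{-2is\im(z_1)/t}\,W_{se_1}W_z,
\]
so $S$ commutes with all $W_z$. In particular $S\in\mathcal C_1(F_t^\infty)$. Since $W_{s_\iota e_1}k_w\to0$ pointwise, we have $Sk_w=0$ and $\widetilde S=0$. However, $f(u)=e^{(u_1^2-|u|^2)/2t}$ belongs to $F_t^\infty$ and is fixed by every $W_{se_1}$ with $s$ real, so $Sf=f$. Thus $\widetilde S\in\{0\}$ but $S\notin\T_{lin}(\{0\})$.
\end{ex}

The example also shows that $\mathcal C_1(F_t^\infty)$ is strictly larger than $\T(F_t^\infty)$. This has no effect on Theorems~\ref{thm:main} and~\ref{thm:iso}, since every element of $\T(F_t^\infty)$ is an adjoint.

\end{document}
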